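\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,dsfont}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\unit}{\mathds{1}}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title{A short construction of generalized traces on ribbon categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geer, Kujawa and Patureau-Mirand which identifies the ambidextrous traces on an object of a ribbon category with the traces on the ideal it generates. To evaluate the trace on an endomorphism, we write that endomorphism as a left partial trace and then close the other strand instead. One use of ambidexterity, with no crossings or twists, shows that this is well defined. Each axiom of a trace then follows from the corresponding property of the ordinary partial trace. The same argument extends one-sided ambidextrous traces in pivotal categories.
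\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In a ribbon category which is not semisimple, the categorical trace often vanishes on the objects of greatest interest. Building on the renormalized link invariants of \cite{GPT}, Geer, Kujawa and Patureau-Mirand \cite{GKP1} found a substitute which is defined only on an ideal of the category. Their theory rests on a theorem which produces such a trace from a single linear function. The purpose of this paper is to simplify the proof of that theorem.

\subsection{}
Let $\cat$ be a ribbon Ab-category and let $K=\End_\cat(\unit)$. For an object $J$, the retracts of the objects $J\otimes X$ form an ideal $\ideal_J$. A \emph{trace} on an ideal is a family of linear functions $\mt_V:\End_\cat(V)\to K$ which is cyclic and compatible with the right partial trace $\tr_R$. An \emph{ambidextrous trace} on $J$ is a linear function $\mt:\End_\cat(J)\to K$ such that $\mt\circ\tr_L=\mt\circ\tr_R$ on $\End_\cat(J\otimes J)$. The main theorem of \cite{GKP1}, proved there as Theorems~3.3.1 and~3.3.2, is the following.

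\begin{theorem}\label{T:main}
Let $\cat$ be a ribbon Ab-category.
\begin{enumerate}
\item Every member $\mt_V$ of a trace on an ideal of $\cat$ is an ambidextrous trace on $V$.
\item For every ambidextrous trace $\mt$ on an object $J$, exactly one trace on $\ideal_J$ satisfies $\mt_J=\mt$.
\end{enumerate}
\end{theorem}

We prove both parts, for an arbitrary object $J$ and an arbitrary commutative ground ring $K$.

\subsection{}
Most of the content is in part (2). Suppose $\alpha:U\to J\otimes X$ and $\beta:J\otimes X\to U$ satisfy $\beta\alpha=\Id_U$. The axioms force $\mt_U(f)=\mt(\tr_R(\alpha f\beta))$, and this formula is the definition in \cite{GKP1}. One must then show that it does not depend on $(X,\alpha,\beta)$ and that it is cyclic. Each of these steps compares two retractions by weaving them into an endomorphism of $J\otimes J$. The first endomorphism contains a crossing and a twist, the second contains three crossings and a twist, and their four partial traces are found by isotopy of ribbon graphs.

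We never compare two retractions. Call $F\in\End_\cat(J\otimes U)$ a \emph{lift} of $f$ if $\tr_L(F)=f$. Lifts exist because a kink in a strand can be cancelled by a twist. Applying ambidexterity to $(\Id_J\otimes\alpha)F(\Id_J\otimes\beta)$, with the factor $X$ traced out, gives
\begin{equation}\label{E:intro}
\mt\bigl(\tr_R(\alpha f\beta)\bigr)=\mt\bigl(\tr_R(F)\bigr).
\end{equation}
The left side does not involve the lift and the right side does not involve the retraction, so neither choice matters. On the right side the axioms of a trace are already properties of $\tr_R$, and no further auxiliary morphism is needed. For part (1) we replace the five-step isotopy of \cite{GKP1} by taking partial traces of one naturality relation.

\subsection{}
Let us describe the closest earlier work. Geer, Patureau-Mirand and Virelizier proved an extension theorem for one-sided traces in pivotal categories \cite[Theorem~10]{GPV}. It needs no braiding, but its hypothesis concerns $\End_\cat(J^*\otimes J)$ and the pivotal isomorphism, so it gives Theorem~\ref{T:main}(2) only after the two hypotheses have been compared. Our proof avoids that comparison, and in Section~\ref{S:pivotal} we show that it proves their extension theorem too.

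The device of equating two formulas, each blind to the choice made in the other, was used by Geer, Kujawa and Patureau-Mirand in \cite[Section~4.2]{GKP2}. There the starting point is an absolutely indecomposable object together with two morphism spaces of rank one, rather than an arbitrary ambidextrous trace. Writing an identity morphism as a partial trace is a form of Higman's criterion \cite{Hi}; compare the relative projectivity of \cite{CP}, and see \cite[Lemma~1.4]{CGHP} for projective objects of pivotal categories. Finally, \eqref{E:intro} is a familiar property of a trace once the trace is known to exist, and a version for simple objects goes back to \cite[Lemma~2]{GPT}. Our contribution is the observation that \eqref{E:intro} follows directly from ambidexterity and can therefore serve as the construction.

\section{Ribbon Ab-categories and partial traces}\label{S:ribbon}

This section fixes notation and lists the facts about ribbon categories which we use. None of them concerns ideals or generalized traces.

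\subsection{Ribbon Ab-categories}
Our conventions are those of \cite{Kas,Tu}. By Mac Lane's coherence theorem we may take $\cat$ to be strict. We write $fg$ for $f\circ g$ and omit the subscript of $\Id$ when the context determines it. The morphism sets of $\cat$ are modules over the commutative ring $K=\End_\cat(\unit)$, and composition and tensor product are $K$-bilinear.

The braiding $c_{V,W}:V\otimes W\to W\otimes V$ and the twist $\theta_V:V\to V$ are natural isomorphisms, and
\begin{equation}\label{E:hexagon}
c_{U,V\otimes W}=(\Id_V\otimes c_{U,W})(c_{U,V}\otimes\Id_W),\qquad c_{U,\unit}=\Id_U.
\end{equation}
The duality morphisms $b_V:\unit\to V\otimes V^*$ and $d_V:V^*\otimes V\to\unit$ satisfy the zigzag identities, in particular $(\Id_V\otimes d_V)(b_V\otimes\Id_V)=\Id_V$. The duality on the other side is given by
\[
b'_V=(\Id_{V^*}\otimes\theta_V)\,c_{V,V^*}\,b_V,\qquad
d'_V=d_V\,c_{V,V^*}\,(\theta_V\otimes\Id_{V^*}).
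\]

\subsection{Partial traces}\label{SS:partial}
For $f:X\otimes U\to X\otimes V$ and $g:U\otimes X\to V\otimes X$, define morphisms $U\to V$ by
\begin{align*}
\tr_L^X(f)&=(d_X\otimes\Id_V)(\Id_{X^*}\otimes f)(b'_X\otimes\Id_U),\\
\tr_R^X(g)&=(\Id_V\otimes d'_X)(g\otimes\Id_{X^*})(\Id_U\otimes b_X).
\end{align*}
These operations are $K$-linear and obey the following standard rules whenever the expressions make sense.
\begin{enumerate}
\item[(P1)] $\tr_L^X\bigl((\Id_X\otimes g)f(\Id_X\otimes g')\bigr)=g\tr_L^X(f)\,g'$ and $\tr_L^X(f\otimes\Id_W)=\tr_L^X(f)\otimes\Id_W$. The mirror images hold for $\tr_R^X$.
\item[(P2)] $\tr_L^X\tr_R^Y(f)=\tr_R^Y\tr_L^X(f)$ for $f\in\End_\cat(X\otimes U\otimes Y)$.
\item[(P3)] $\tr_R^{X\otimes Y}(f)=\tr_R^X\tr_R^Y(f)$ and $\tr_R^{\unit}(f)=f$.
\item[(P4)] $\tr_R^X\bigl((\Id_U\otimes g)f\bigr)=\tr_R^Y\bigl(f(\Id_U\otimes g)\bigr)$ for $f:U\otimes X\to U\otimes Y$ and $g:Y\to X$.
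\end{enumerate}
Rules (P1) and (P2) hold because $\otimes$ is a bifunctor. Rule (P3) says that the duality morphisms of $X\otimes Y$ are those of $X$ and $Y$, nested. Rule (P4) slides $g$ around the closed strand, by $d'_X(g\otimes\Id)=d'_Y(\Id\otimes g^*)$ and $(\Id\otimes g^*)b_X=(g\otimes\Id)b_Y$. These last two are the vanishing and sliding properties of the canonical trace in \cite{JSV}.

\subsection{The corrected crossing}
The braiding and the twist enter our proofs only through the automorphism
\[
y_V=c_{V,V}(\theta_V^{-1}\otimes\Id_V)=(\Id_V\otimes\theta_V^{-1})c_{V,V}
\]
of $V\otimes V$. The next lemma is the usual description of the twist as a kink.

\begin{lemma}\label{L:kink}
For every object $V$ we have $\tr_L^V(y_V)=\Id_V=\tr_R^V(y_V)$.
\end{lemma}

\begin{proof}
The inverse twist in $y_V$ cancels the twist in $b'_V$ or $d'_V$. By \eqref{E:hexagon} and naturality of the braiding, what remains is
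\begin{align*}
\tr_L^V(y_V)&=(d_V\otimes\Id)\,c_{V,V^*\otimes V}\,(b_V\otimes\Id)=(\Id\otimes d_V)(b_V\otimes\Id)=\Id_V,\\
\tr_R^V(y_V)&=(\Id\otimes d_V)\,c_{V,V\otimes V^*}\,(\Id\otimes b_V)=(\Id\otimes d_V)(b_V\otimes\Id)=\Id_V.\qedhere
\end{align*}
\end{proof}

\section{Generalized traces}\label{S:traces}

We first recall the definitions of \cite{GKP1} and then prove the two parts of Theorem~\ref{T:main}, as Theorems~\ref{T:restrict} and~\ref{T:extend}. Neither proof depends on the other.

\subsection{Ideals and traces}
An object $U$ is a \emph{retract} of $V$ if $\Id_U$ factors through $V$.

\begin{definition}
An \emph{ideal} of $\cat$ is a full subcategory $\ideal$ which contains, along with an object $V$, all retracts of $V$ and all objects $V\otimes W$ with $W\in\cat$.
\end{definition}

Fix an object $J$. A \emph{presentation} of $U$ is a triple $(X,\alpha,\beta)$ in which $\alpha:U\to J\otimes X$ and $\beta:J\otimes X\to U$ satisfy $\beta\alpha=\Id_U$. Let $\ideal_J$ be the full subcategory of objects which have a presentation. Retractions can be composed and can be tensored with $\Id_W$, so $\ideal_J$ is an ideal.

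\begin{definition}\label{D:trace}
A \emph{trace} on an ideal $\ideal$ consists of a $K$-linear function $\mt_V:\End_\cat(V)\to K$ for each $V\in\ideal$, such that for all $U,V\in\ideal$ and $W\in\cat$,
\begin{align}
\mt_{U\otimes W}(f)&=\mt_U\bigl(\tr_R^W(f)\bigr) &&\text{for } f\in\End_\cat(U\otimes W),\label{E:partial}\\
\mt_U(gf)&=\mt_V(fg) &&\text{for } f:U\to V,\ g:V\to U.\label{E:cyclic}
\end{align}
\end{definition}

\begin{definition}\label{D:ambi}
An \emph{ambidextrous trace} on $J$ is a $K$-linear function $\mt:\End_\cat(J)\to K$ with $\mt(\tr_L^J(h))=\mt(\tr_R^J(h))$ for every $h\in\End_\cat(J\otimes J)$.
\end{definition}

\subsection{From an ideal to an object}

\begin{theorem}\label{T:restrict}
Let $\{\mt_V\}$ be a trace on an ideal $\ideal$ and let $V\in\ideal$. Then $\mt_V$ is an ambidextrous trace on $V$.
\end{theorem}

\begin{proof}
Write $y=y_V$ and let $f\in\End_\cat(V\otimes V)$. We have $(\Id_V\otimes y)(y\otimes\Id_V)=c_{V,V\otimes V}(\theta_V^{-2}\otimes\Id_{V\otimes V})$, so naturality of the braiding gives
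\[
(f\otimes\Id_V)(\Id_V\otimes y)(y\otimes\Id_V)=(\Id_V\otimes y)(y\otimes\Id_V)(\Id_V\otimes f).
\]
By (P1) and Lemma~\ref{L:kink}, $\tr_R^V$ of the left side is $fy$ and $\tr_L^V$ of the right side is $yf$. Hence $\tr_L^V(fy)=\tr_R^V(yf)$ by (P2). Now \eqref{E:partial} and \eqref{E:cyclic} give
\[
\mt_V\bigl(\tr_L^V(fy)\bigr)=\mt_V\bigl(\tr_R^V(yf)\bigr)=\mt_{V\otimes V}(yf)=\mt_{V\otimes V}(fy)=\mt_V\bigl(\tr_R^V(fy)\bigr).
\]
Since $y$ is invertible, every endomorphism of $V\otimes V$ has the form $fy$.
\end{proof}

\subsection{From an object to an ideal}
A \emph{lift} of a morphism $f:U\to V$ is a morphism $F:J\otimes U\to J\otimes V$ such that $\tr_L^J(F)=f$.

\begin{lemma}\label{L:lift}
Let $\mt$ be an ambidextrous trace on $J$ and let $(X,\alpha,\beta)$ be a presentation of $U$.
\begin{enumerate}
\item Every morphism $f:U\to V$ has a lift.
\item If $F$ is any lift of $f\in\End_\cat(U)$, then
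\begin{equation}\label{E:key}
\mt\bigl(\tr_R^X(\alpha f\beta)\bigr)=\mt\bigl(\tr_R^U(F)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P1) and Lemma~\ref{L:kink}, the left partial trace of $(\Id_J\otimes f\beta)(y_J\otimes\Id_X)(\Id_J\otimes\alpha)$ is $f\beta\alpha=f$.

(2) Let $h=\tr_R^X\bigl((\Id_J\otimes\alpha)F(\Id_J\otimes\beta)\bigr)\in\End_\cat(J\otimes J)$. Then
\begin{align*}
\tr_L^J(h)&=\tr_R^X\bigl(\alpha\tr_L^J(F)\beta\bigr)=\tr_R^X(\alpha f\beta) &&\text{by (P2) and (P1),}\\
\tr_R^J(h)&=\tr_R^U\bigl(F(\Id_J\otimes\beta\alpha)\bigr)=\tr_R^U(F) &&\text{by (P3) and (P4).}
\end{align*}
By ambidexterity, $\mt$ takes the same value on both.
\end{proof}

\begin{theorem}\label{T:extend}
If $\mt$ is an ambidextrous trace on $J$, then exactly one trace $\{\mt_U\}$ on $\ideal_J$ satisfies $\mt_J=\mt$.
\end{theorem}

\begin{proof}
For $U\in\ideal_J$ and $f\in\End_\cat(U)$, let $\mt_U(f)$ be the common value of the two sides of \eqref{E:key}. That equation holds for every presentation and every lift, so the value depends on neither. Its left side shows that $\mt_U$ is linear and, using the presentation $(\unit,\Id_J,\Id_J)$, that $\mt_J=\mt$. We check the axioms with its right side.

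Let $F$ be a lift of $f\in\End_\cat(U\otimes W)$. By (P2), $\tr_R^W(F)$ is a lift of $\tr_R^W(f)$. So (P3) gives
\[
\mt_{U\otimes W}(f)=\mt\bigl(\tr_R^{U\otimes W}(F)\bigr)=\mt\bigl(\tr_R^U\tr_R^W(F)\bigr)=\mt_U\bigl(\tr_R^W(f)\bigr).
\]

Let $f:U\to V$ and $g:V\to U$ be morphisms in $\ideal_J$ and let $F$ be a lift of $f$. By (P1), $(\Id_J\otimes g)F$ is a lift of $gf$ and $F(\Id_J\otimes g)$ is a lift of $fg$. So (P4) gives
\[
\mt_U(gf)=\mt\bigl(\tr_R^U((\Id_J\otimes g)F)\bigr)=\mt\bigl(\tr_R^V(F(\Id_J\otimes g))\bigr)=\mt_V(fg).
\]

Uniqueness is seen as in \cite{GKP1}. If $\{\mt'_U\}$ is a trace with $\mt'_J=\mt$ and $(X,\alpha,\beta)$ is a presentation of $U$, then
\[
\mt'_U(f)=\mt'_U(f\beta\alpha)=\mt'_{J\otimes X}(\alpha f\beta)=\mt\bigl(\tr_R^X(\alpha f\beta)\bigr)=\mt_U(f).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Pivotal categories}\label{S:pivotal}

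Theorem~\ref{T:extend} used the braiding only to write $\Id_J$ as a left partial trace, and nothing required the strand closed in that partial trace to be colored by $J$. In this section we record what the proof gives once these two features are dropped.

\subsection{Extension without a braiding}
Let $\cat$ now be a pivotal $K$-category in the sense of \cite{GPV}, with duality morphisms $b,d,b',d'$ and pivotal isomorphisms $\phi_V:V\to V^{**}$. Rules (P1)--(P4) hold for the reasons given in Section~\ref{SS:partial}. We keep our definitions of ideal and trace, which are called right ideal and right trace in \cite{GPV}. For a class $\oo$ of objects, let $\ideal_\oo$ be the ideal consisting of all retracts of objects $J\otimes X$ with $J\in\oo$.

\begin{theorem}\label{T:pivotal}
Suppose that for each $J\in\oo$ we are given an object $A_J$ and linear functions $\mt_J:\End_\cat(J)\to K$ and $\ms_J:\End_\cat(A_J)\to K$. Assume that for all $J,J'\in\oo$,
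\begin{enumerate}
\item $\Id_J=\tr_L^{A_J}(y_J)$ for some $y_J\in\End_\cat(A_J\otimes J)$, and
\item $\mt_J\bigl(\tr_L^{A_{J'}}(h)\bigr)=\ms_{J'}\bigl(\tr_R^{J}(h)\bigr)$ for every $h\in\End_\cat(A_{J'}\otimes J)$.
\end{enumerate}
Then $\{\mt_J\}_{J\in\oo}$ extends uniquely to a trace on $\ideal_\oo$.
\end{theorem}

\begin{proof}
Allow a presentation to use any $J\in\oo$, and allow a lift of $f:U\to V$ to be any $F:A_{J'}\otimes U\to A_{J'}\otimes V$ with $J'\in\oo$ and $\tr_L^{A_{J'}}(F)=f$. By (1), the morphism $(\Id\otimes f\beta)(y_J\otimes\Id_X)(\Id\otimes\alpha)$ is a lift of $f$. For any lift $F$ of an endomorphism $f$, the morphism $h=\tr_R^X((\Id\otimes\alpha)F(\Id\otimes\beta))$ lies in $\End_\cat(A_{J'}\otimes J)$ and has the two partial traces computed in Lemma~\ref{L:lift}. So (2) gives
\[
\mt_J\bigl(\tr_R^X(\alpha f\beta)\bigr)=\ms_{J'}\bigl(\tr_R^U(F)\bigr).
\]
The proof of Theorem~\ref{T:extend} now applies with this equation in place of \eqref{E:key}.
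\end{proof}

\begin{example}
Take $\oo=\{J\}$, $A_J=J$ and $\ms_J=\mt_J$. We see that Theorem~\ref{T:extend} holds in any pivotal $K$-category in which $\Id_J$ is the left partial trace of an endomorphism of $J\otimes J$.
\end{example}

\begin{example}
Take $A_J=J^*$ and $\ms_J(u)=\mt_J(\phi_J^{-1}u^*\phi_J)$. Then (2) says that $\{\mt_J\}$ is a right ambidextrous trace on $\oo$ in the sense of \cite{GPV}. Condition (1) always holds, with $y_J=b'_Jd_J$. Indeed $b'_{J^*}=(\phi_J\otimes\Id)b_J$ and $d_{J^*}=d'_J(\phi_J^{-1}\otimes\Id)$, so the zigzag identities give
\[
\tr_L^{J^*}(b'_Jd_J)=(d'_J\otimes\Id_J)(\Id_J\otimes b'_J)(\Id_J\otimes d_J)(b_J\otimes\Id_J)=\Id_J.
\]
Thus a right ambidextrous trace on $\oo$ extends uniquely to $\ideal_\oo$, as first proved in \cite[Theorem~10]{GPV}. Reversing the tensor product gives the left-handed statement.
\end{example}

\end{document}
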